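\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\E}{\mathbb{E}}

\title{Splicing and halving conical geodesic bicombings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the existence and uniqueness theorems of Basso and Miesch on conical geodesic bicombings. A convex bicombing that is not consistent is obtained, with no case analysis, by splicing two consistent ones. A halving argument shows that a conical bicombing on a subset of a normed space is linear near every interior point. This argument works for every norm, so the original hypothesis on extreme points is unnecessary. It follows, without a Cartan--Hadamard theorem, that the linear bicombing is the only consistent conical bicombing on a convex set with non-empty interior.
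\end{abstract}

\section{Introduction}

A (geodesic) \textit{bicombing} on a metric space $(X,d)$ is a map $\sigma\colon X\times X\times[0,1]\to X$ such that each $\sigma_{pq}:=\sigma(p,q,\cdot)$ is a path from $p$ to $q$ with $d(\sigma_{pq}(s),\sigma_{pq}(t))=\abs{s-t}\,d(p,q)$ for all $s,t$. It is \textit{conical} if
\begin{equation}\label{Eq:conical}
d(\sigma_{pq}(t),\sigma_{p'q'}(t))\leq(1-t)\,d(p,p')+t\,d(q,q')
\end{equation}
for all $p,q,p',q'\in X$ and $t\in[0,1]$. It is \textit{convex} if the left-hand side of \eqref{Eq:conical} is always a convex function of $t$, and \textit{reversible} if $\sigma_{pq}(t)=\sigma_{qp}(1-t)$ holds identically.

Let us call a path $c\colon[a,b]\to X$ a \textit{$\sigma$-segment} if $c((1-t)a+tb)=\sigma(c(a),c(b),t)$ for all $t\in[0,1]$. The bicombing is \textit{consistent} if every restriction of a $\sigma$-segment to a closed subinterval is again a $\sigma$-segment. For a consistent conical bicombing, \eqref{Eq:conical} applies on every subinterval, so the distance between two $\sigma$-segments with the same domain is a convex function.

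Conical bicombings arise naturally on injective metric spaces \cite{Lang}, and the relations between the above notions were studied by Descombes and Lang \cite{DL}. Basso and Miesch \cite{BM} continued this work with three main theorems, one on existence and two on uniqueness. The purpose of this article is to give simpler, self-contained proofs of all three.

We begin with existence. In spaces of finite combinatorial dimension every convex bicombing is consistent \cite[Theorem~1.2]{DL}. By \cite[Theorem~1.1]{BM}, this fails in general.

\begin{theorem}\label{Thm:existence}
Some compact metric space carries a bicombing that is convex and reversible but not consistent.
\end{theorem}

The example in \cite{BM} is an explicit perturbation of a piecewise linear bicombing on a planar set. Its convexity is verified in an appendix by second-order expansions, case by case. In Section~\ref{Sec:splicing} we show instead that any two distinct consistent conical bicombings on a compact space can be spliced into a convex one that is not consistent. The resulting example is infinite-dimensional, but its verification needs no such computations. The two bicombings to which we apply the construction are those of \cite[Example~4.4]{BM}, which rest on an isometry found by Schechtman. Our use of a fixed point followed by a limit is modelled on \cite[Section~2]{DL}, which in turn adapts the cat's cradle construction of Alexander and Bishop \cite{AB}.

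We turn to uniqueness. By a result of G\"ahler and Murphy \cite{GM}, a whole normed space has no conical bicombing besides the linear one. The following is a local version; $B_r(p)$ denotes the closed ball of radius $r$ about $p$.

\begin{theorem}\label{Thm:local}
Let $\sigma$ be a conical bicombing on a subset $A$ of a normed vector space, and suppose that $B_{2r}(p_0)\subset A$. Then $\sigma_{pq}(t)=(1-t)p+tq$ whenever $p,q\in B_r(p_0)$ and $t\in[0,1]$.
\end{theorem}

In \cite[Theorem~1.4]{BM} this is proved, by induction on the number of extreme points in a convex combination, for norms whose unit ball is the closed convex hull of its extreme points. This excludes $c_0$ and $L^1([0,1])$, for example, and the general case is left open there. Our proof, in Section~\ref{Sec:halving}, does not involve the shape of the unit ball. Its main point is that the map
\[
z\mapsto\sigma_{pz}(t)+\sigma_{zq}(t)-\sigma_{pq}(t)
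\]
is $1$-Lipschitz and fixes $p$ and $q$. Such a map preserves the set of metric midpoints of $p$ and $q$, an observation familiar from the study of fixed point sets of non-expansive maps; compare Bruck \cite{Bruck}. An approximate fixed point in this set splits the deviation of $\sigma_{pq}$ from linearity into two deviations at half the scale. At small scales we conclude with a quantitative form of the G\"ahler--Murphy theorem, proved by the law of large numbers. That the law of large numbers yields their theorem is known; see \cite[Section~2]{BassoMS}. In a related direction, Kurik \cite{Kurik} recently showed, also for arbitrary norms, that the identity is extremal among the non-expansive self-maps of the unit ball of a Banach space. We do not use his result.

The third theorem is global.

\begin{theorem}\label{Thm:global}
Let $C$ be a convex subset of a normed vector space. If $C$ has non-empty interior, then the linear bicombing is the only consistent conical bicombing on $C$.
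\end{theorem}

This contains \cite[Theorem~1.5]{BM}, where $C$ is closed, the space is complete, and the norm satisfies the hypothesis on extreme points. The proof given there invokes Miesch's Cartan--Hadamard theorem \cite{Miesch}. In Section~\ref{Sec:global} we use in its place the fact that a locally convex function on an interval is convex.

The example in Section~\ref{Sec:splicing} shows that $C$ must have an interior point. Consistency cannot be omitted either, since Basso \cite[Example~3.6]{BassoExt} found a non-linear conical bicombing on a half-plane in $\ell_\infty^2$. Our arguments do not decide the intermediate case.

\begin{question}
Can a convex subset of a normed vector space with non-empty interior carry a non-linear convex bicombing?
\end{question}

\section{A convex bicombing obtained by splicing}\label{Sec:splicing}

In this section we derive Theorem~\ref{Thm:existence} from the following general statement.

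\begin{proposition}\label{Prop:splicing}
Let $\alpha$ and $\beta$ be distinct consistent conical bicombings on a compact metric space $X$. Then $X$ has a convex bicombing $\sigma$ that is not consistent. If $\alpha$ and $\beta$ are reversible, then $\sigma$ can be chosen reversible.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm:existence}]
Let $X\subset L^1([0,1])$ be the set of non-decreasing functions $f\colon[0,1]\to[0,1]$. It is convex, and it is compact by Helly's selection theorem and dominated convergence. For $f\in X$, define the generalized inverse $f^*\in X$ by letting $f^*(y)$ be the measure of $\{x: f(x)<y\}$. Up to a null set, the part of the unit square below the graph of $f^*$ is the mirror image, in the diagonal, of the part above the graph of $f$. Since $\norm{f-g}_1$ is the area between the graphs of $f$ and $g$, the map $f\mapsto f^*$ is an isometric involution of $X$. Hence
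\[
\alpha_{fg}(t):=(1-t)f+tg\qquad\text{and}\qquad\beta_{fg}(t):=\big((1-t)f^*+tg^*\big)^*
\]
are both reversible, consistent, conical bicombings. They are distinct: for $f=0$ and $g=1$, the function $\alpha_{fg}(\frac12)$ is constant, while $\beta_{fg}(\frac12)$ is the indicator function of $(\frac12,1]$. Now apply Proposition~\ref{Prop:splicing}.
\end{proof}

We need one standard lemma, which will be used again in Section~\ref{Sec:global}.

\begin{lemma}\label{Lem:segment}
Let $\sigma$ be a consistent conical bicombing on a metric space $X$. If a continuous path $c\colon[0,1]\to X$ is a $\sigma$-segment on a neighborhood of each $t\in(0,1)$, then $c$ is a $\sigma$-segment.
\end{lemma}

\begin{proof}
The continuous function $t\mapsto d\big(c(t),\sigma(c(0),c(1),t)\big)$ is locally convex on $(0,1)$, hence convex on $[0,1]$. It is non-negative and vanishes at $0$ and $1$, so it is zero.
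\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:splicing}]
Fix $0<a<b<1$ and put $h_0:=\min\{a,b-a,1-b\}$. Call a path $c\colon[0,1]\to X$ \textit{spliced} if it is an $\alpha$-segment on $[0,a]$ and on $[b,1]$, and a $\beta$-segment on $[a,b]$. The spliced paths from $p$ to $q$ correspond bijectively to the pairs $(c(a),c(b))\in X\times X$. For two spliced paths $c,c'$, the function
\[
\varphi(t):=d(c(t),c'(t))
\]
is Lipschitz, and it is convex on each of the three intervals. We shall choose $c(a)$ and $c(b)$ so that $\varphi$ is also convex across $a$ and $b$.

\medskip
\noindent\textit{Construction.} For $0<h\leq h_0$, call a spliced path \textit{$h$-balanced} if
\begin{equation}\label{Eq:balanced}
c(s)=\alpha\big(c(s-h),c(s+h),\tfrac12\big)\qquad\text{for }s\in\{a,b\}.
\end{equation}
For given endpoints $p,q$, this is a fixed point equation for $(c(a),c(b))$ in $X\times X$, which we equip with the maximum metric. If two such pairs are at distance $\delta$, then $\varphi\leq\delta$ everywhere. Moreover, $\varphi(a-h)$ and $\varphi(b+h)$ are at most $(1-h)\delta$, because $\varphi(0)=\varphi(1)=0$. By \eqref{Eq:conical}, the right-hand sides of \eqref{Eq:balanced} therefore define a contraction with constant $1-\frac h2$. Thus there is exactly one $h$-balanced path $\sigma^h_{pq}$ from $p$ to $q$.

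Fix a free ultrafilter $\mathcal U$ on the positive integers. As $X$ is compact, we may define
\[
\sigma_{pq}(t):=\lim_{n\to\mathcal U}\sigma^{h_0/n}_{pq}(t).
\]
This is a spliced path from $p$ to $q$, since $\alpha$ and $\beta$ are continuous. The uniqueness of balanced paths shows that each $\sigma_{zz}$ is constant. It also shows that $\sigma$ is reversible if $\alpha$ and $\beta$ are reversible and $a+b=1$.

\medskip
\noindent\textit{Convexity.} For two $h$-balanced paths and $s\in\{a,b\}$, we have
\begin{equation}\label{Eq:junction}
\varphi(s-k)+\varphi(s+k)-2\varphi(s)\geq0\qquad\text{for all }k\in[h,h_0].
\end{equation}
Indeed, the left-hand side is convex in $k\in[0,h_0]$, vanishes at $k=0$, and is non-negative at $k=h$ by \eqref{Eq:balanced} and \eqref{Eq:conical}. In the limit, $\varphi(t)=d(\sigma_{pq}(t),\sigma_{p'q'}(t))$ satisfies \eqref{Eq:junction} for all $k\in(0,h_0]$. Its left derivative at $s$ is thus at most its right derivative, and so $\varphi$ is convex on $[0,1]$.

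In particular, $t\mapsto d(\sigma_{pq}(t),z)$ is convex for every $z\in X$. For $0\leq t<t'\leq1$, the choices $z=\sigma_{pq}(t')$ and $z=p$ give
\[
d(\sigma_{pq}(t),\sigma_{pq}(t'))\leq\big(1-\tfrac{t}{t'}\big)\,d(p,\sigma_{pq}(t'))\leq(t'-t)\,d(p,q).
\]
Since $\sigma_{pq}$ joins $p$ to $q$, the triangle inequality forces equality. Hence $\sigma$ is a convex bicombing.

\medskip
\noindent\textit{Non-consistency.} Suppose that $\sigma$ is consistent, and let $p,q\in X$ and $t,u\in(0,1)$. For small $\varepsilon>0$, the restriction of $\sigma_{pq}$ to $[t-u\varepsilon,\,t+(1-u)\varepsilon]$ is a $\sigma$-segment. It is therefore an affinely reparametrized spliced path, in which $t$ corresponds to the parameter $u$. Taking $u<a$, we see that $\sigma_{pq}$ is an $\alpha$-segment near $t$. Taking $a<u<b$, we see that it is a $\beta$-segment near $t$. Lemma~\ref{Lem:segment} now gives $\alpha_{pq}=\sigma_{pq}=\beta_{pq}$ for all $p,q$, contrary to $\alpha\neq\beta$.
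\end{proof}

The same construction gives a non-reversible convex bicombing, whose existence was first shown in \cite[Proposition~2.4]{BM}. Let $\alpha$ be reversible and take $b<\frac12$. If $\sigma$ were reversible, each $\sigma_{pq}$ would be an $\alpha$-segment on both $[b,1]$ and $[0,1-b]$. Lemma~\ref{Lem:segment} would give $\sigma=\alpha$, but $\sigma$ is not consistent.

\section{Local linearity of conical bicombings}\label{Sec:halving}

Throughout this section, $V$ is a normed vector space and $\sigma$ is a conical bicombing on a subset $A\subset V$. For $x,y\in V$ we write
\[
I(x,y):=\{z\in V:\norm{x-z}+\norm{z-y}=\norm{x-y}\}.
\]
We prove a slightly more precise form of Theorem~\ref{Thm:local}.

\begin{theorem}\label{Thm:interval}
Let $p,q\in A$, and suppose there is $\varrho>0$ such that $B_\varrho(z)\subset A$ for all $z\in I(p,q)$. Then $\sigma_{pq}(t)=(1-t)p+tq$ for all $t\in[0,1]$.
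\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:local}]
The case $r=0$ is trivial. For $r>0$, the continuity of $\sigma$ allows us to assume that $p,q\in B_s(p_0)$ with $s<r$. Every $z\in I(p,q)$ is within distance $\frac12\norm{p-q}\leq s$ of $p$ or of $q$, so it lies in $B_{2s}(p_0)$. Hence Theorem~\ref{Thm:interval} applies with $\varrho=2(r-s)$.
\end{proof}

To prove Theorem~\ref{Thm:interval}, we fix $t\in[0,1]$ and study the deviation
\[
\Delta(x,y):=\sigma_{xy}(t)-(1-t)x-ty\qquad(x,y\in A).
\]
The first lemma says that $\Delta$ is almost additive at a suitable point of the midpoint set
\[
M(x,y):=B_{\norm{x-y}/2}(x)\cap B_{\norm{x-y}/2}(y)\subset I(x,y).
\]

\begin{lemma}\label{Lem:halving}
Let $x,y\in A$ with $M(x,y)\subset A$. Then
\[
\inf_{z\in M(x,y)}\norm{\Delta(x,z)+\Delta(z,y)-\Delta(x,y)}=0.
\]
\end{lemma}

\begin{proof}
Define $T\colon A\to V$ by $T(z):=\sigma_{xz}(t)+\sigma_{zy}(t)-\sigma_{xy}(t)$, so that
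\[
T(z)-z=\Delta(x,z)+\Delta(z,y)-\Delta(x,y).
\]
By \eqref{Eq:conical}, $T$ is Lipschitz with constant $t+(1-t)=1$. It fixes $x$ and $y$, and so it maps the convex set $M:=M(x,y)$ into itself. For $0<\varepsilon<1$, the map $S(z):=(1-\varepsilon)T(z)+\varepsilon\frac{x+y}{2}$ is then a contraction of $M$. A sufficiently late term $z$ of any $S$-orbit in $M$ satisfies $\norm{S(z)-z}\leq\varepsilon$. As $M$ has diameter at most $\norm{x-y}$, we get $\norm{T(z)-z}\leq\varepsilon+\varepsilon\norm{x-y}$.
\end{proof}

The second lemma says that $\Delta$ is negligible at small scales.

\begin{lemma}\label{Lem:small}
Let $x,y\in A$, and let $n\geq1$ be an integer with $B_{n\norm{x-y}}(x)\subset A$. Then $\norm{\Delta(x,y)}\leq\norm{x-y}/\sqrt n$.
\end{lemma}

\begin{proof}
After a translation, $x=0$. Put $m:=\sigma_{0y}(t)$ and $w:=\Delta(0,y)=m-ty$, and note that $\norm{w}\leq(1-t)\norm{m}+t\norm{m-y}\leq\norm{y}$. Let $\xi_1,\dots,\xi_n$ be independent random variables, each equal to $1$ with probability $t$ and to $0$ otherwise. Comparing $\sigma_{0y}$ with the constant path $\sigma_{zz}$ in \eqref{Eq:conical} gives
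\begin{equation}\label{Eq:mean}
\norm{m-z}\leq(1-t)\norm{z}+t\norm{y-z}=\E\norm{\xi_ky-z}\qquad\text{for all }z\in A.
\end{equation}
For $0\leq k\leq n$, let $W_k:=(n-k)w+\sum_{i\leq k}(\xi_i-t)y$. If $k\geq1$, then
\[
W_{k-1}=m-Z_k\quad\text{and}\quad W_k=\xi_ky-Z_k,\quad\text{where }Z_k:=ty-(n-k)w-\sum_{i<k}(\xi_i-t)y.
\]
The vector $Z_k$ is independent of $\xi_k$. It lies in $A$, being a sum of $n$ vectors of norm at most $\norm{y}$. Thus \eqref{Eq:mean} yields $\E\norm{W_{k-1}}\leq\E\norm{W_k}$. By the Cauchy--Schwarz inequality,
\[
n\norm{w}=\norm{W_0}\leq\E\norm{W_n}=\norm{y}\;\E\Big|\sum_{i=1}^n(\xi_i-t)\Big|\leq\norm{y}\sqrt{nt(1-t)}\leq\norm{y}\sqrt n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:interval}]
Put $\ell:=\norm{p-q}$. For $k\geq0$, let $P_k$ be the set of pairs $(x,y)$ with $I(x,y)\subset I(p,q)$ and $\norm{x-y}=2^{-k}\ell$, and let $\omega_k$ be the supremum of $\norm{\Delta}$ on $P_k$. If $(x,y)\in P_k$ and $z\in M(x,y)$, then $(x,z)$ and $(z,y)$ belong to $P_{k+1}$ by the triangle inequality. Lemma~\ref{Lem:halving} therefore gives $\omega_k\leq2\omega_{k+1}$.

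Given $n\geq1$, choose $k$ with $n2^{-k}\ell\leq\varrho$. Then Lemma~\ref{Lem:small} applies to every pair in $P_k$, and so
\[
\norm{\Delta(p,q)}\leq\omega_0\leq2^k\omega_k\leq\frac{\ell}{\sqrt n}.
\]
Letting $n\to\infty$, we obtain $\Delta(p,q)=0$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:global}}\label{Sec:global}

It remains to combine Theorem~\ref{Thm:local} with Lemma~\ref{Lem:segment}.

\begin{proof}[Proof of Theorem~\ref{Thm:global}]
Let $\sigma$ be a consistent conical bicombing on $C$, and let $p,q$ be interior points of $C$. The path $c(t):=(1-t)p+tq$ stays in the interior of $C$. By Theorem~\ref{Thm:local} it is a $\sigma$-segment near each $t\in(0,1)$, so $c=\sigma_{pq}$ by Lemma~\ref{Lem:segment}. The interior of $C$ is dense in $C$, because $C$ is convex and has an interior point. Since $\sigma$ is continuous, it follows that $\sigma_{pq}(t)=(1-t)p+tq$ for all $p,q\in C$ and $t\in[0,1]$.
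\end{proof}

\end{document}
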